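\documentclass[]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\prf}{\noindent{\it Proof.} }
\newcommand{\cbdo}{\hfill$\Box$}

\begin{document}

\title{A short proof of the asymptotic solution to the\\
Erd\H{o}s four-edge intersection problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the least size of a graph of order $n$ that shares at
least $k$ edges with each of its relabellings. Erd\H{o}s asked in 1977
whether $f(n,4)=2n-4$. \.{Z}ak proved that
\[
 2n-10n^{2/3}-7<f(n,4)\leq 2n-4
\]
for every $n\geq6$, and afterwards confirmed the proposed value for
sufficiently large $n$. We give a short, self-contained proof of the
displayed inequalities. It consists of a degree count, an average over
random bijections and a switching argument. The same proof gives
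$f(n,4)>2n-46\sqrt n$ for every $n\geq6$.
\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple. Let $G$ be a graph and
let $\sigma$ be a permutation of $V(G)$. We say that $\sigma$
\emph{keeps} an edge $uv$ of $G$ if $\sigma(u)\sigma(v)\in E(G)$. The
number of kept edges is denoted by $I_G(\sigma)$; it is the number of
edges that $G$ has in common with its relabelled copy $\sigma(G)$.
For $k\geq1$, let $f(n,k)$ be the least size of a graph $G$ of order $n$
such that $I_G(\sigma)\geq k$ for all $\sigma$.

This function was introduced by Erd\H{o}s in 1977; we follow the accounts
in~\cite{FH,Z1}. He reported the values $f(n,1)=n-1$ and
$f(n,2)=f(n,3)=\lfloor3n/2\rfloor$, the last two due to Chung, Graham and
Murty. He also noted that $K_{2,n-2}$ gives $f(n,4)\leq2n-4$, and asked
whether this bound is exact.

A more general intersection problem was studied by Mullin, Roy and
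Schellenberg~\cite{MRS}. In the terminology of~\cite{Z0}, a permutation
keeping at most three edges is an \emph{$\mathcal E_3$-near-packing}, and
$\mu(n,\mathcal E_3)=f(n,4)-1$ is the largest size up to which all graphs
of order $n$ have one.

Recently Fang and Hou~\cite{FH} showed that $f(n,5)=2n-2$ for large $n$,
and \.{Z}ak obtained the following asymptotic answer to the four-edge
question.\footnote{The introduction of~\cite{FH} quotes from Erd\H{o}s
an averaging bound $f(n,k)\geq k^{1/2}n-c$, which would give
$f(n,4)=2n-O(1)$. As stated, that bound is incompatible with
$f(n,3)=\lfloor3n/2\rfloor$. Averaging over all permutations gives only
$f(n,k)^2\geq k\binom n2$.}

\begin{thm}[\.{Z}ak~\cite{Z1}]\label{main}
If $n\geq6$, then
\[
 2n-10n^{2/3}-7<f(n,4)\leq2n-4.
\]
In particular, $f(n,4)=2n-o(n)$ and
$\mu(n,\mathcal E_3)\geq\lfloor2n-10n^{2/3}-7\rfloor$.
\end{thm}

The proof in~\cite{Z1} examines a minimal counterexample. It involves a
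case analysis of the leaves, an extension lemma based on Hall's theorem,
a count of tree components and two classical packing theorems. In a later
paper~\cite{Z2}, \.{Z}ak proved that $f(n,4)=2n-4$ for all sufficiently
large $n$, by a longer argument that relies on list packing and, through
a lemma of~\cite{FH}, on the Local Lemma.

We give a direct proof of Theorem~\ref{main} that quotes no earlier
result. Its main step is the following statement.

\begin{thm}\label{root}
Every graph of order $n$ and size $m$ with $m+32\sqrt m\leq2n$ has an
$\mathcal E_3$-near-packing.
\end{thm}

Since $32\sqrt2<46$, it follows that $f(n,4)>2n-46\sqrt n$ for all
$n\geq6$. This improves the order of the error term in
Theorem~\ref{main}, although it does not recover the exact value found
in~\cite{Z2} for large $n$.

Our plan is that of Fang and Hou~\cite{FH}: interchange a core of
high-degree vertices at random with a buffer of low-degree vertices, move
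the neighbours of the buffer, and then pack the rest. A random
interchange costing three edges also occurs in~\cite[Lemma~6]{Z1}, and
the degree count in Lemma~\ref{light} below appears, for a set of two
vertices, in~\cite[Lemma~11]{Z2}. The simplification comes from applying
this count to two large sets in succession. The first application gives
the buffer, which we choose with as few edges as possible to vertices
outside the core. The second gives another buffer, to be interchanged
with the neighbours of the first. The extremal choice allows a single
expectation to control both interchanges.

\section{Preliminaries}

We write $d(v)$ for the degree of $v$ in $G$, and $d(v,X)$ for the number
of its neighbours in a set $X$. The number of edges between disjoint sets
$X$ and $Y$ is $e(X,Y)$.

The first lemma is the switching argument of Sauer and
Spencer~\cite{SS}, with some images prescribed in advance. Similar
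variants can be found in~\cite[Section~3]{ABKN} and~\cite{GKMY}.

\begin{lem}\label{switch}
Let $H$ be a graph of maximum degree at most $\Delta$, and let
$R\subseteq V(H)$ with $|R|>2\Delta^2$. Then every permutation of
$V(H)\setminus R$ extends to a permutation of $V(H)$ that keeps no edge
with an end in $R$.
\end{lem}

\prf
Take an extension $\sigma$ that keeps as few edges as possible, and
suppose that it keeps an edge $uw$ with $u\in R$. Put
\begin{align*}
 P&=\{v:\ \sigma(v)\sigma(x)\in E(H)\text{ for some }x\in N_H(u)\},\\
 Q&=\{v:\ \sigma(u)\sigma(x)\in E(H)\text{ for some }x\in N_H(v)\}.
\end{align*}
Each of these sets has at most $\Delta^2$ elements, and both contain $u$
(take $x=w$). Hence $|P\cup Q\cup\{w\}|\leq2\Delta^2$, and there is a
vertex $v\in R$ outside $P\cup Q\cup\{w\}$.

Exchange the images of $u$ and $v$. Now no edge $ux$ with $x\neq v$ is
kept, because $v\notin P$, and no edge $vx$ with $x\neq u$ is kept,
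because $v\notin Q$. All other edges, including $uv$ if it is one, have
the same images as before. Thus no new edge is kept, while $uw$ is no
longer kept. This contradicts the choice of $\sigma$.
\cbdo

\medskip
Given $X\subseteq V(G)$, call a vertex $v$ \emph{$X$-light} if
$v\notin X$ and
\[
 d(v)+d(v,X)\leq3.
\]
Such a vertex has degree at most three and has at most one neighbour
in~$X$.

\begin{lem}\label{light}
Let $G$ have order $n$ and size $m$, let $X\subseteq V(G)$, and let
$0\leq k\leq3$. If all $X$-light vertices have degree at least $k$, then
$G$ has an independent set of at least
\[
 \frac{n-m/2-|X|}{4-k}
\]
$X$-light vertices.
\end{lem}

\prf
Let $L$ be the set of $X$-light vertices. The sum of $d(v)+d(v,X)$ over
all $v\notin X$ counts each edge at most twice. Therefore
\[
 (4-k)|L|\geq\sum_{v\notin X}\bigl(4-d(v)-d(v,X)\bigr)
 \geq4(n-|X|)-2m,
\]
where the first inequality holds because the terms with $v\notin L$ are
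not positive. As $G[L]$ has maximum degree at most three, a greedy choice
gives an independent subset of $L$ with at least $|L|/4$ vertices.
\cbdo

\medskip
The last lemma accounts for the three common edges.

\begin{lem}\label{average}
Let $A,B,C,D$ be pairwise disjoint sets of vertices of a graph $G$, with
$|A|=|C|\geq1$ and $|B|=|D|$. Suppose that
\begin{enumerate}
\item $A\cup D$ is independent;
\item $e(A,C)\leq|A|$ and $e(D,B\cup C)\leq|D|$;
\item $e(A,B)\leq|A|$ or $e(D,C)=0$.
\end{enumerate}
Then $G[A\cup B\cup C\cup D]$ has an $\mathcal E_3$-near-packing that
interchanges $A$ with $C$ and $B$ with $D$.
\end{lem}

\prf
Put
\[
 \alpha=\frac{e(A,C)}{|A|},\qquad \beta=\frac{e(A,B)}{|A|},\qquad
 \gamma=\frac{e(D,C)}{|D|},\qquad \delta=\frac{e(D,B)}{|D|},
\]
with $\gamma=\delta=0$ if $D$ is empty. Condition~2 says that
$\alpha\leq1$ and $\gamma+\delta\leq1$, and condition~3 gives
$\beta\gamma\leq\gamma$.

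Form a permutation from four independent, uniformly random bijections
$A\to C$, $C\to A$, $B\to D$ and $D\to B$. By condition~1, there is no
edge inside $A\cup D$ and no edge inside $B\cup C$ is kept. An edge
between $A$ and $B$ is sent to a uniformly random pair in $C\times D$, so
the expected number of such edges that are kept is
\[
 e(A,B)\cdot\frac{e(D,C)}{|C|\,|D|}=\beta\gamma.
\]
In the same way, the edges between $D$ and $C$, between $A$ and $C$, and
between $D$ and $B$ contribute $\beta\gamma$, $\alpha^2$ and $\delta^2$,
respectively. The expected number of kept edges is thus
\[
 \alpha^2+2\beta\gamma+\delta^2\leq1+2(\gamma+\delta)\leq3,
\]
and some choice of the bijections keeps at most three edges.
\cbdo

\section{Proofs of Theorems \ref{main} and \ref{root}}

\noindent{\it Proof of Theorem~\ref{root}.}
Let $G$ have order $n$ and size $m$, where $m+32\sqrt m\leq2n$. We may
assume that $m\geq1$. Put $c=\lfloor2\sqrt m\rfloor$, so that
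\begin{equation}\label{slack}
 n-m/2\geq8c.
\end{equation}
Delete $c$ vertices one at a time, always taking a vertex of maximum
degree in the current graph. Let $C$ be the set of deleted vertices and
let $\Delta$ be the maximum degree of $G-C$. Each deletion removes at
least $\Delta$ edges, and at least $\Delta$ edges remain. Hence
$\Delta\leq m/(c+1)<\sqrt m/2$, and by~\eqref{slack},
\begin{equation}\label{room}
 2\Delta^2<m/2\leq n-8c.
\end{equation}

By Lemma~\ref{light} with $k=0$, there is an independent set of at least
$7c/4$ vertices that are $C$-light. Among all independent sets of exactly
$c$ such vertices, choose a set $A$ minimizing
$\sum_{a\in A}d_{G-C}(a)$. Put
\[
 k=\max_{a\in A}d_{G-C}(a),\qquad B=N_G(A)\setminus C,\qquad
 X=A\cup B\cup C.
\]
Then $0\leq k\leq3$ and $|B|\leq e(A,B)\leq kc$.

An $X$-light vertex is also $C$-light and has no neighbour in $A$, so it
could replace any vertex of $A$. The choice of $A$ therefore implies that
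\begin{equation}\label{exchange}
 d_{G-C}(v)\geq k\qquad\text{for every $X$-light vertex $v$}.
\end{equation}
As $|X|\leq(k+2)c$, Lemma~\ref{light} and~\eqref{slack} now give an
independent set of at least
\[
 \frac{6-k}{4-k}\,c\geq kc\geq|B|
\]
$X$-light vertices; the first inequality is equivalent to
$(k-2)(k-3)\geq0$. Let $D$ consist of $|B|$ of them.

The sets $A,B,C,D$ satisfy conditions~1 and~2 of Lemma~\ref{average},
because there is no edge between $A$ and $D$, the vertices of $A$ are
$C$-light, and those of $D$ are $X$-light. Condition~3 holds as well. If
$k\leq1$, then $e(A,B)\leq|A|$. If $k\geq2$, then~\eqref{exchange} shows
that every $v\in D$ satisfies
\[
 2+2d(v,C)\leq d_{G-C}(v)+2d(v,C)=d(v)+d(v,C)\leq3,
\]
so $e(D,C)=0$. Let $\tau$ be the permutation of $X\cup D$ given by the
lemma.

The set $R=V(G)\setminus(X\cup D)$ has at least $n-8c$ vertices, which is
more than $2\Delta^2$ by~\eqref{room}. Apply Lemma~\ref{switch} to
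$H=G-(A\cup C)$ and the restriction of $\tau$ to $B\cup D$. This extends
$\tau$ to a permutation $\sigma$ of $V(G)$ that keeps no edge of $H$ with
an end in $R$. There is no edge between $R$ and $A$, by the definition of
$B$. Since $\sigma(R)=R$ and $\sigma(C)=A$, it follows that no edge
between $R$ and $C$ is kept either. So all kept edges lie inside
$X\cup D$, and $I_G(\sigma)\leq3$.
\cbdo

\bigskip
\noindent{\it Proof of Theorem~\ref{main}.}
For the upper bound, take two copies of $K_{2,n-2}$ on the same vertex
set. According as their two-element classes share $0$, $1$ or $2$
vertices, the copies have $4$, $n-2$ or $2n-4$ common edges. Each of these
numbers is at least four when $n\geq6$.

For the lower bound, put $t=n^{1/3}$ and let $G$ be a graph of order
$n\geq6$ and size $m\leq2n-10n^{2/3}=2t^2(t-5)$. It suffices to find an
$\mathcal E_3$-near-packing of $G$. If $t\geq13$, then
$(t-13)(8t-65)\geq0$, which rearranges to $2t^2(t-5)\leq(4t^2/13)^2$.
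Hence $32\sqrt m\leq128t^2/13<10n^{2/3}$, and Theorem~\ref{root} applies.
If $t<13$, then $m\leq(2-10/t)n<16n/13$, and the expected number of edges
kept by a uniformly random permutation is
\[
 \frac{m^2}{\binom n2}<2\Bigl(\frac{16}{13}\Bigr)^2\cdot\frac65<4.
\]
So in this case, too, some permutation keeps at most three edges.
\cbdo

\end{document}
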